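\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\col}{\mathrm{Col}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\supp}{supp}

\title{Saturated ideals from Levy collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

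\begin{document}

\begin{abstract}
We show that a two-step iteration of Levy collapses forces a saturated ideal on the successor of a given regular cardinal, starting from an almost-huge cardinal. This answers a question of Shioya. The result extends to all pairs of the standard collapses, while its analogue for Chang's conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{eskew}, Eskew showed that if GCH holds, $\kappa$ is huge with target $\lambda$, and $\mu<\kappa$ is regular, then the iteration of Laver collapses $\bbL(\mu,\kappa)*\dot\bbL(\kappa,\lambda)$ forces both a saturated ideal on $\kappa$ and Chang's conjecture $(\mu^{++},\mu^+)\twoheadrightarrow(\mu^+,\mu)$. The corresponding facts for Easton collapses are due to Shioya \cite{shioyaeaston,shioya2020} and to Eskew and Hayut \cite{eh}. These proofs follow Kunen \cite{kunen} in making the first collapse, when stretched to $\lambda$, absorb the whole iteration. The Levy collapse cannot do this, since $\col(\kappa,{<}\lambda)$ does not embed completely into $\col(\mu,{<}\lambda)$; see Tsukuura \cite[\S4]{tsukuura}, who uses a diagonal product as the first step instead. Levy collapses do yield a saturated ideal on $\omega_1$, by an argument of Foreman, Magidor and Shelah \cite{fms} that is specific to $\omega_1$. Shioya \cite{shioyaeaston} asked whether $\col(\omega_1,{<}\kappa)*\dot\col(\kappa,{<}\lambda)$ yields one on $\omega_2$. We show that it does, by a method that needs no absorption. The following is a special case of Theorem~\ref{main}.

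\begin{theorem*}
Suppose $\kappa$ is almost-huge with target $\lambda$ and $\mu<\kappa$ is regular. Let each of $\bbP,\bbQ$ be the Levy, Silver, Laver or Easton collapse, and assume $\lambda$ is Mahlo if one of the last two is used. Then $\bbP(\mu,\kappa)*\dot\bbQ(\kappa,\lambda)$ forces that there is a normal saturated ideal $I$ on $\kappa=\mu^+$. If $\bbP$ is the Levy collapse, then $\p(\kappa)/I$ can be taken to be the Boolean completion of $\col(\mu,{<}\lambda)$.
\end{theorem*}

No cardinal arithmetic is assumed. In the last case the ideal is strongly layered, and hence centered, unlike the ideal of \cite{tsukuura}. Stronger ideals are known to be consistent by more elaborate forcing \cite{dense}; the point here is that the plain collapses suffice.

The main step is to read off, from a generic for the stretched first collapse, a coherent family of generics for the \emph{proper initial segments} of the second. Their translates form a Suslin tree, and a branch through it is generic for the second collapse. The construction borrows from Todor\v{c}evi\'c's walks on ordinals and his Suslin tree from a Cohen real \cite{todorcevic}.

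The other half of Eskew's theorem does not generalize in this way. For uncountable $\mu$, we show in Section~\ref{cc} that Chang's conjecture always fails after two Levy collapses, and that it can fail after two Silver collapses even if GCH holds and $\kappa$ is huge with target $\lambda$. So among the four iterations of a standard collapse with itself, Eskew's hypotheses guarantee Chang's conjecture exactly for those of Laver and Easton.

We use \cite{kanamori} for large cardinals and \cite{cummings,foreman} for lifting embeddings and inducing ideals. We say $\kappa$ is \emph{almost-huge with target $\lambda$} if there is an elementary $j:V\to M$ with critical point $\kappa$, $j(\kappa)=\lambda$ and $M^{<\lambda}\subseteq M$. A normal ideal on $\p_\kappa(\nu)$ is \emph{saturated} if its quotient algebra is $\nu^+$-c.c. We write $\B(\bbP)$ for the Boolean completion of $\bbP$, and call posets \emph{equivalent} if their completions are isomorphic. A generic filter consisting of partial functions is identified with its union.

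\section{The coding}

\begin{definition}
Suppose $\mu$ is regular and $\lambda>\mu$ is inaccessible. Let $\Delta\subseteq\lambda\setminus\{0\}$ be unbounded, and let $\I$ be a $\mu$-complete ideal on $\Delta\times\mu$ containing the singletons, such that for all $X\in\I$:
\begin{enumerate}
\item Each column $\{\xi:\la\delta,\xi\ra\in X\}$ is bounded in $\mu$.
\item For each inaccessible $\alpha\in(\mu,\lambda]$, $\dom(X)\cap\alpha$ is bounded in $\alpha$.
\end{enumerate}
The functions $p$ with $\dom(p)\in\I$ and $p(\delta,\xi)<\delta$, ordered by reverse inclusion, form a \emph{$(\mu,\lambda)$-collapse}. It is \emph{narrow} if the sizes of its conditions are bounded below $\lambda$.
\end{definition}

The Levy collapse uses the sets $X$ of size $<\mu$. The Silver collapse uses those of size $\leq\mu$ whose columns have a common bound. For suitable sets $\Delta$ of regular cardinals, the Easton collapse uses those with bounded columns and Easton domain, and the Laver collapse additionally requires a common bound. The first two are narrow.

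Let $\supp(p)$ be the set of columns used by $p$. For an interval $J$, we write $p\rest J$ and $\bbP\rest J$ for the restrictions to the columns in $J$. Call $\alpha<\lambda$ \emph{direct} for $\bbP$ if $\cf(\alpha)\geq\mu$ and $\supp(p)\cap\alpha$ is bounded in $\alpha$ for all $p\in\bbP$. Every inaccessible in $(\mu,\lambda)$ is direct. If $\bbP$ is narrow, so is every $\alpha$ of large enough cofinality.

\begin{lemma}\label{basic}
A $(\mu,\lambda)$-collapse with stationarily many direct points is $\lambda$-c.c.\ and forces $\lambda=\mu^+$.
\end{lemma}

\begin{proof}
Given conditions $p_\alpha$ for direct $\alpha$, Fodor's lemma yields $\alpha<\alpha'$ with $p_\alpha\rest\alpha=p_{\alpha'}\rest\alpha'$ and $\supp(p_\alpha)\subseteq\alpha'$. These two are compatible. The poset is $\mu$-closed, and each column $\delta\in\Delta$ of the generic maps $\mu$ onto $\delta$.
\end{proof}

For the rest of this section, we work in a model $W$ where $\mu\leq\nu$ are regular, $\lambda>\nu$ is inaccessible, and $\bbQ$ is a $(\nu,\lambda)$-collapse. Let $\bbR$ be a $(\mu,\lambda)$-collapse in the sense of an inner model that has the same ${<}\mu$-sequences of ordinals as $W$. Thus in $W$, a union of fewer than $\mu$ pairwise compatible members of $\bbR$ is still in $\bbR$.

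Enumerate the coordinates $\la\delta,\xi\ra$ of $\bbQ$ lexicographically in type $\lambda$, and make the set of possible values at the $x$th coordinate into an abelian group $A_x$. In this section, we thereby regard $\bbQ$ as the set of functions $q$ with $q(x)\in A_x$ whose domain lies in a $\mu$-complete ideal $\I$ of bounded subsets of $\lambda$. On a club, this does not change which points are direct. Let $\Gamma_\alpha$ be the group of all $t\in\prod_{x<\alpha}A_x$ in $W$ that vanish outside a set in $\I$. We extend its members by zeros when convenient.

Call $h\in\prod_{x\in J}A_x$ \emph{generic} if the conditions contained in it form a $W$-generic filter on $\bbQ\rest J$. In that case $h\rest X\in W$ for all $X\in\I$. Moreover, the restrictions of $h$ to subintervals are generic, as are its translates by functions in $W$.

Call a nonzero $\alpha<\lambda$ \emph{long} if $\cf(\alpha)\geq\mu$, and \emph{short} otherwise. For long $\alpha$, let $\bbS_\alpha$ consist of the triples $\la c,d,w\ra$ such that:
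\begin{itemize}
\item $c\subseteq\alpha$ is a closed set of size $<\mu$ with a maximum, and $0\in c$;
\item $d\subseteq\alpha$ and $d\in\I$;
\item $w\in\prod_{x\in d\cup\sup c}A_x$ vanishes outside a set in $\I$.
\end{itemize}
Put $\la c',d',w'\ra\leq\la c,d,w\ra$ when $c'$ end-extends $c$, $d'\supseteq d$, $d'\cap\sup c=d\cap\sup c$, and $w'\supseteq w$. Descending sequences of length $<\mu$ have infima, obtained by taking unions and closing the first entry.

For short $\alpha$, we fix $c$ and $d$ in advance. If $\alpha=\gamma+1$, let $c=\{0,\gamma\}$ and $d=\{\gamma\}$. If $\alpha$ is a limit, let $c$ be a club in $\alpha$ of size $<\mu$ containing $0$, and let $d=\emptyset$. Then $\bbS_\alpha$ is the antichain $\{\la c,d,w\ra:w\in\Gamma_\alpha\}$ with a top element added.

Taking unions along a generic filter on $\bbS_\alpha$ gives a \emph{code} $\la C_\alpha,D_\alpha,w_\alpha\ra$, where $C_\alpha$ is closed and cofinal in $\alpha$ and $\dom(w_\alpha)=\alpha$. For a set of ordinals $c$ and $x<\sup c$, write $c^+(x)=\min(c\setminus(x+1))$. Given codes for all $\alpha$, we define $h_\alpha\in\prod_{x<\alpha}A_x$ by recursion:
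\begin{equation}\label{decode}\tag{$*$}
h_\alpha(x)=\begin{cases}
w_\alpha(x)&\text{if }x\in D_\alpha,\\
w_\alpha(x)+h_{C_\alpha^+(x)}(x)&\text{otherwise.}
\end{cases}
\end{equation}
Note that $h_\alpha(x)$ depends only on the codes at ordinals in $(x,\alpha]$.

The codes will be supplied by $\bbR$. Choose an increasing sequence $\la\delta_\alpha:0<\alpha<\lambda\ra$ of columns of $\bbR$ with $\delta_\alpha\geq\alpha,|\bbS_\alpha|$, and put $\delta_0=0$. Using a surjection from $\delta_\alpha$ to $\bbS_\alpha$, read each $\sigma\in{}^{<\mu}\delta_\alpha$ as a list of conditions. Start at the top of $\bbS_\alpha$, move to the next listed condition whenever it extends the current one, and take infima at limits. Call the result $\pi_\alpha(\sigma)$. Every $s\leq\pi_\alpha(\sigma)$ equals $\pi_\alpha(\sigma')$ for some $\sigma'\supseteq\sigma$. Hence column $\delta_\alpha$ of a generic $G^*\subseteq\bbR$ yields a filter on $\bbS_\alpha$ that is generic over $W[G^*\rest\delta_\alpha]$.

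\begin{lemma}\label{coherent}
$\bbR$ forces that each $h_\alpha$ is generic, and that $h_\alpha\rest\beta-h_\beta\in\Gamma_\beta$ for all $\beta<\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Fix a triple $s=\la c,d,w\ra\in\bbS_\alpha$, and define $f(x)=h_{c^+(x)}(x)$ for $x<\sup c$. We first show that $f$ is forced to be generic.

The intervals $[\gamma,\gamma')$ between consecutive points of $c$ partition $\sup c$. The function $f\rest[\gamma,\gamma')=h_{\gamma'}\rest[\gamma,\gamma')$ is generic by induction, and it has a name in the factor $\bbR_\gamma=\bbR\rest(\delta_\gamma,\delta_{\gamma'}]$. Let $p\in\bbR$, and let $E\subseteq\bbQ\rest\sup c$ be dense. Write $p_\gamma$ for the part of $p$ in $\bbR_\gamma$. There is $q_\gamma\in\bbQ\rest[\gamma,\gamma')$ such that each extension of $q_\gamma$ in $\bbQ\rest[\gamma,\gamma')$ is forced into $\dot f$ by some extension of $p_\gamma$ in $\bbR_\gamma$, since otherwise $p_\gamma$ would force $\dot f\rest[\gamma,\gamma')$ to miss a dense set. As $|c|<\mu$, we can take $q\in E$ extending every $q_\gamma$. Choose $p'_\gamma\leq p_\gamma$ in $\bbR_\gamma$ forcing $q\rest[\gamma,\gamma')\subseteq\dot f$. The factors $\bbR_\gamma$ use disjoint sets of columns, so $p\cup\bigcup_\gamma p'_\gamma$ is a condition. It forces $q\subseteq\dot f$, as required.

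Let $h_s$ be the function on $\sup c$ defined by \eqref{decode} with $s$ in place of the code at $\alpha$. The difference $h_s-f$ equals $w$ off $d$ and $w-f$ on $d$. Since $f\rest d\in W$, this difference is in $\Gamma_{\sup c}$, and so $h_s$ is generic.

If $\alpha$ is short and $s$ is its code, then $h_\alpha$ is $h_s$, possibly with one more value, so it is generic. Suppose $\alpha$ is long, $s\in\bbS_\alpha$ is as above, $\beta=\max c$, and $E\subseteq\bbQ\rest\alpha$ is a dense set in $W$. Since $h_s$ is generic, there is $q\in E$ with $q\rest\beta\subseteq h_s$ and $q\supseteq w\rest(d\setminus\beta)$. Then
$$\la c,\ d\cup(\dom(q)\setminus\beta),\ w\cup q\rest[\beta,\alpha)\ra$$
extends $s$ and guarantees $q\subseteq h_\alpha$. This density argument takes place in $W[G^*\rest\delta_\alpha]$, so $h_\alpha$ is generic.

Finally, given $\beta<\alpha$, take $s$ in the generic filter on $\bbS_\alpha$ with $\sup c\geq\beta$. We have seen that $(h_\alpha-f)\rest\beta\in\Gamma_\beta$. By induction, $f\rest\beta-h_\beta$ agrees with a member of $\Gamma_\beta$ on each interval $[\gamma,\gamma')\cap\beta$. Since $\bbR$ is $\mu$-closed and $\I$ is $\mu$-complete, $f\rest\beta-h_\beta\in\Gamma_\beta$.
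\end{proof}

In $W[G^*]$, let
$$T=\{h_\alpha+t:\alpha<\lambda,\ t\in\Gamma_\alpha\},$$
ordered by reverse inclusion. By Lemma~\ref{coherent}, $T$ is a tree of generic functions, it is closed under initial segments, and every node extends to every higher level. Also, every $q\in\bbQ$ is contained in a node, since $h_\alpha\rest\dom(q)\in W$.

\begin{lemma}\label{tree}
Suppose stationarily many points are direct for both $\bbQ$ and $\bbR$. Then $\bbR*\dot T$ is $\lambda$-c.c. Forcing with $T$ adds no ${<}\lambda$-sequences of ordinals to $W[G^*]$, and the union of the generic branch is $\bbQ$-generic over $W$.
\end{lemma}

\begin{proof}
Suppose we have a condition $\la p_\alpha,\dot f_\alpha\ra$ for each common direct point $\alpha$. After strengthening it, we may assume there are $\gamma_\alpha\geq\alpha$, $t_\alpha\in\Gamma_{\gamma_\alpha}$ and $u_\alpha\in\Gamma_\alpha$ such that
$$p_\alpha\Vdash\dot f_\alpha=\dot h_{\gamma_\alpha}+t_\alpha\ \text{ and }\ \dot f_\alpha\rest\alpha=\dot h_\alpha+u_\alpha.$$
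We may also assume that column $\delta_\alpha$ of $p_\alpha$ is a sequence $\sigma_\alpha$. As $\alpha$ is direct, $p_\alpha\rest\alpha$, $u_\alpha$ and $\pi_\alpha(\sigma_\alpha)$ all live on a bounded part of $\alpha$. By Fodor's lemma and the inaccessibility of $\lambda$, they take constant values $p$, $u$ and $s=\la c,d,w\ra$ on a stationary set. Take $\alpha<\alpha'$ in this set with $\gamma_\alpha<\alpha'$ and $\supp(p_\alpha)\subseteq\alpha'$. Then $p_\alpha\cup p_{\alpha'}$ is a condition, and its column $\delta_{\alpha'}$ is $\sigma_{\alpha'}$.

Extend $w$ to $w'$ by putting $w'(x)=t_\alpha(x)-u(x)$ for $x\in[\max c,\gamma_\alpha)\setminus d$. Then $s'=\la c\cup\{\gamma_\alpha\},d,w'\ra$ extends $s$ in $\bbS_{\alpha'}$. Obtain $p'$ from $p_\alpha\cup p_{\alpha'}$ by lengthening $\sigma_{\alpha'}$ so that it projects to $s'$. We claim that $p'$ forces $h_{\alpha'}(x)+u(x)=f_\alpha(x)$ for all $x<\gamma_\alpha$. If $x\in d\cup\max c$, then $h_{\alpha'}(x)=h_\alpha(x)$ because both codes extend $s$, and the claim follows. For the other $x$, \eqref{decode} gives
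$$h_{\alpha'}(x)+u(x)=t_\alpha(x)+h_{\gamma_\alpha}(x)=f_\alpha(x).$$
So $p'\Vdash\dot f_\alpha\subseteq\dot f_{\alpha'}$, which proves the chain condition.

It follows that $T$ is $\lambda$-c.c.\ in $W[G^*]$. Each dense open subset of $T$ therefore contains all nodes above some level, so $T$ adds no ${<}\lambda$-sequences. The proper initial segments of the branch are generic, and $\bbQ$ is $\lambda$-c.c., so the whole branch is generic.
\end{proof}

When $\bbR$ is the Levy collapse, we can run the construction backwards. We start with a generic for $\bbQ$ and disguise its initial segments by generically chosen translations.

We use McAloon's theorem that a $\mu$-closed poset of size $\delta>\mu$ which collapses $\delta$ to $\mu$ is equivalent to $\col(\mu,\delta)$ (see \cite[\S2.1]{dense}). Applying it column by column, we see that multiplying a final segment of $\col(\mu,{<}\lambda)$ by a ${<}\mu$-support product of at most $\lambda$ many $\mu$-closed posets, each of size $<\lambda$, gives a poset equivalent to that segment. In particular, all final segments are equivalent to $\col(\mu,{<}\lambda)$.

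\begin{lemma}\label{levy}
Suppose $\bbQ$ is $\lambda$-c.c.\ and $H\times K\subseteq\bbQ\times\col(\mu,{<}\lambda)$ is generic over $W$. Then in $W[H][K]$ there is a $W$-generic $G^*\subseteq\col(\mu,{<}\lambda)$ such that:
\begin{enumerate}
\item Every ${<}\lambda$-sequence of ordinals in $W[H][K]$ is in $W[G^*]$.
\item Given $H$, each of $K$ and $G^*$ is computed from the other by a procedure fixed in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bbS'_\alpha$ consist of a top element and all $\la c,d,t\ra$ where $t\in\Gamma_\alpha$ and $c,d$ are the first two entries of a triple in $\bbS_\alpha$. An extension keeps $t$ fixed and extends $c,d$ as in $\bbS_\alpha$. Let $\bbS$ and $\bbS'$ be the ${<}\mu$-support products of the $\bbS_\alpha$ and of the $\bbS'_\alpha$. A generic $H\times K'\subseteq\bbQ\times\bbS'$ gives $C_\alpha,D_\alpha,t_\alpha$ for every $\alpha$. Define
$$w_\alpha(x)=\begin{cases}
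H(x)+t_\alpha(x)&\text{if }x\in D_\alpha,\\
t_\alpha(x)-t_{C_\alpha^+(x)}(x)&\text{otherwise.}
\end{cases}$$
For these codes, \eqref{decode} yields $h_\alpha=H\rest\alpha+t_\alpha$. We will show that they come from an $\bbS$-generic filter.

Consider $\la q,k\ra\in\bbQ\times\bbS'$, where $k$ has support $a$ and $k(\alpha)=\la c_\alpha,d_\alpha,t_\alpha\ra$. Call it \emph{closed} if for all $\alpha\in a$, we have $d_\alpha\subseteq\dom(q)$ and $\ran(c_\alpha^+)\subseteq a$. A closed condition determines $w_\alpha$ on $d_\alpha\cup\sup c_\alpha$ for each $\alpha\in a$, and thus gives a condition $\pi(q,k)\in\bbS$. The map $\pi$ preserves order. Call a closed condition \emph{full} if $a$ has a maximum, $\dom(q)\subseteq\max a$, and for all $\alpha\in a$,
$$a\cap\alpha\subseteq\sup c_\alpha+1\quad\text{and}\quad\dom(q)\cap\alpha\subseteq d_\alpha\cup\sup c_\alpha.$$
The displayed requirements are automatic for short $\alpha$.

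The full conditions are dense. Given $\la q,k\ra$, first add to $a$ a point above $a$ and $\dom(q)$. Next, close $a$ under $\alpha\mapsto\ran(c_\alpha^+)$, choosing $k(\alpha)$ arbitrarily at new points. The result has size $<\mu$, by K\"onig's lemma if $\mu=\omega$. For each long $\alpha\in a$, add to $c_\alpha$ the closure of $a\cap(\max c_\alpha,\alpha)$; this keeps $\ran(c_\alpha^+)\subseteq a$. Finally, extend $q$ to $\dom(q)\cup\bigcup_{\alpha\in a}d_\alpha$, and then add $\dom(q)\cap[\max c_\alpha,\alpha)$ to $d_\alpha$ for each long $\alpha\in a$.

It now suffices to show that if $\la q,k\ra$ is full and $p\leq\pi(q,k)$, then some closed $\la q',k'\ra\leq\la q,k\ra$ has $\pi(q',k')\leq p$. Write $p(\alpha)=\la c'_\alpha,d'_\alpha,w'_\alpha\ra$ for $\alpha\in a'$, where $a'\supseteq a$. Extending $p$ as above, we may assume $\ran((c'_\alpha)^+)\subseteq a'$ for all $\alpha\in a'$. Apply Lemma~\ref{coherent} with $\bbR=\col(\mu,{<}\lambda)$, in an auxiliary generic extension whose codes extend $p$. Let $h^*_\alpha$ and $T^*$ be the resulting functions and tree, and put $b_\alpha=h^*_\alpha-t_\alpha$ for $\alpha\in a$. For $x<\alpha\in a$, there are three cases:
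\begin{itemize}
\item If $x\in d_\alpha$, then $b_\alpha(x)=q(x)$.
\item If $x\in\sup c_\alpha\setminus d_\alpha$, then $b_\alpha(x)=b_\beta(x)$, where $\beta=c_\alpha^+(x)\in a\cap\alpha$.
\item Otherwise, fullness gives $x\notin\dom(q)$ and $\alpha=a^+(x)$.
\end{itemize}
By induction on $\alpha$, we get $b_\alpha(x)=q(x)$ if $x\in\dom(q)$, and $b_\alpha(x)=b_{a^+(x)}(x)$ if not. So the node $b_{\max a}\in T^*$ contains $q$ and every $b_\alpha$. Extend it to a node $b\in T^*$ whose level is above $a'$. Let $q'$ be the restriction of $b$ to $\dom(q)\cup\bigcup_{\alpha\in a'}d'_\alpha$, and let
$$k'(\alpha)=\la c'_\alpha,\ d'_\alpha,\ h^*_\alpha-b\rest\alpha\ra\quad\text{for }\alpha\in a'.$$
By Lemma~\ref{coherent} and $\mu$-closure, $\la q',k'\ra\in W$. It is a closed extension of $\la q,k\ra$, and \eqref{decode} for the $h^*_\alpha$ says that $\pi(q',k')=p$.

Thus the codes come from a $W$-generic $g\subseteq\bbS$. From $g$ we compute the $h_\alpha$, and together with $H$ these give the $t_\alpha$ and hence $K'$. Moreover, each individual $t_\alpha$ is in $W$, so $H\rest\alpha=h_\alpha-t_\alpha\in W[g]$, and therefore $K'\rest\alpha\in W[g]$.

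Both $\bbS'\times\col(\mu,{<}\lambda)$ and $\bbS\times\col(\mu,{<}\lambda)$ are equivalent to $\col(\mu,{<}\lambda)$. Using fixed isomorphisms, we view $K$ as $K'\times K''$ and let $G^*$ correspond to $g\times K''$. Then (2) holds. Since $\col(\mu,{<}\lambda)$ is $\lambda$-Knaster, its product with $\bbQ$ is $\lambda$-c.c. So any ${<}\lambda$-sequence of ordinals lies in some $W[H\rest\alpha][K'\rest\alpha][K'']\subseteq W[G^*]$, which gives (1).
\end{proof}

\section{The main result}

We lift an almost-huge embedding by Magidor's method of partial master conditions (see \cite{foreman}). This method only requires the proper initial segments of the second generic to lie in the target model, and the previous section provides exactly that.

\begin{theorem}\label{main}
Suppose $\kappa$ is almost-huge with target $\lambda$, and $\mu<\kappa\leq\nu<\lambda$ are regular. Let $\bbP$ be a $(\mu,\kappa)$-collapse and $\dot\bbQ$ a $\bbP$-name for a $(\nu,\lambda)$-collapse. Assume that $\lambda$ is Mahlo or that both collapses are narrow. Then $\bbP*\dot\bbQ$ forces:
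\begin{enumerate}
\item $\kappa=\mu^+$ and $\lambda=\nu^+$.
\item There is a normal, fine, $\kappa$-complete, saturated ideal $I$ on $Z=\p_\kappa(\nu)$.
\item If $\bbP=\col(\mu,{<}\kappa)$, then $I$ can be chosen with $\p(Z)/I\cong\B(\col(\mu,{<}\lambda))$.
\end{enumerate}
When $\nu=\kappa$, the ideal concentrates on $\kappa$.
\end{theorem}

\begin{proof}
By \cite[Theorem 24.11]{kanamori}, we may take the almost-huge embedding $j:V\to M$ to be a direct limit of ultrapowers by normal measures on $\p_\kappa(\gamma)$, for $\gamma<\lambda$. Each ordinal below $j(\lambda)$ is then represented by a function from some such $\p_\kappa(\gamma)$ to $\lambda$. Since $\lambda$ is inaccessible, it follows that $j(\lambda)=\sup j[\lambda]$ and $|j(\lambda)|=\lambda$.

By the closure of $M$, $j(\bbP)$ is a $(\mu,\lambda)$-collapse in $V$. If $p\in j(\bbP)$, then $p\rest\kappa\in V_\kappa$ is fixed by $j$, so it is in $\bbP$. Thus $j(\bbP)\cong\bbP\times\bbR$, where $\bbR=j(\bbP)\rest[\kappa,\lambda)$. Let $G\subseteq\bbP$ be generic and let $W=V[G]$. In $W$, $\lambda$ is inaccessible, and it is Mahlo if it was so in $V$. Under either hypothesis, stationarily many points are direct for both $\bbQ$ and $\bbR$. Since $\kappa$ is Mahlo in $V$, Lemma~\ref{basic} gives (1).

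Let $H\subseteq\bbQ$ be generic over $W$. In $W[H]$, there is a $\lambda$-c.c.\ complete Boolean algebra $\bbB$ such that every $\bbB$-generic extension $W'$ contains a $W$-generic $G^*\subseteq\bbR$ with
$$\mathrm{Ord}^{<\lambda}\cap W'\subseteq W[G^*].$$
Indeed, every condition of $\bbQ$ is contained in a node of $T$, so Lemma~\ref{tree} gives a complete embedding of $\B(\bbQ)$ into $\B(\bbR*\dot T)$, and we can use the quotient by $H$. If $\bbP$ is the Levy collapse, we instead use $\bbB=\B(\col(\mu,{<}\lambda))$, as allowed by Lemma~\ref{levy}.

Work in $W'$. Let $G'=G\times G^*$, and lift the embedding to $j:W\to M[G']$. Since $j(\bbP)$ is $\lambda$-c.c., $M[G']$ is closed under ${<}\lambda$-sequences from $V[G']=W[G^*]$, and hence from $W'$. As $j(\nu)\geq\lambda$, any union of fewer than $\lambda$ pairwise compatible members of $j(\bbQ)$ is in $j(\bbQ)$. In particular, for $\alpha<\lambda$,
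$$m_\alpha=\bigcup\{j(q):q\in H\cap\bbQ\rest\alpha\}\in j(\bbQ)\rest j(\alpha).$$
Note that $m_\beta\rest j(\alpha)=m_\alpha$ for $\alpha<\beta$.

The poset $j(\bbQ)$ has $j(\lambda)$ many maximal antichains in $M[G']$, so we can list them as $\la E_\xi:\xi<\lambda\ra$. We build a descending sequence $\la r_\xi:\xi<\lambda\ra$ of conditions compatible with every $m_\beta$, starting with $\emptyset$ and taking unions at limits. Given $r_\xi$, use the $j(\lambda)$-c.c.\ to find $\alpha\in[\xi,\lambda)$ with $E_\xi\cup\{r_\xi\}\subseteq j(\bbQ)\rest j(\alpha)$. Let $r_{\xi+1}\in j(\bbQ)\rest j(\alpha)$ extend $r_\xi\cup m_\alpha$ and a member of $E_\xi$. By the coherence of the $m_\beta$, it is compatible with all of them. The sequence generates an $M[G']$-generic filter $H'\supseteq j[H]$, so we can lift again to $j:W[H]\to M[G'][H']$.

Back in $W[H]$, fix a $\bbB$-name for such an $H'$, and define $e:\p(Z)\to\bbB$ by
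$$e(A)=\|\,j[\nu]\in j(A)\,\|.$$
Since $j[\nu]\in j(Z)$, this is a Boolean homomorphism. Its kernel $I$ is a normal, fine, $\kappa$-complete ideal, which concentrates on $\kappa$ if $\nu=\kappa$. As $\p(Z)/I\cong\ran(e)$ and $\bbB$ is $\lambda$-c.c., we have (2).

For (3), we show that $e$ is onto by recovering $G'$, as in \cite{eskew}. The map $e$ sends the diagonal union of $\la A_\xi:\xi<\nu\ra$ to $\sup_\xi e(A_\xi)$. Since $\bbB$ is $\nu^+$-c.c., $\ran(e)$ is a complete subalgebra. Let $p\in j(\bbP)$. Choose $\beta<\lambda$ with $p\in V_\beta$, and a surjection $b:\nu\to V_\beta$ in $W[H]$. For $z\in Z$ with $p\in b[z]$, let $f(z)$ be the image of $p$ under the transitive collapse of $b[z]$. The transitive collapse of $j(b)[j[\nu]]=j[V_\beta]$ sends $j(p)$ to $p$, so $j(f)(j[\nu])=p$. Therefore
$$e(\{z:f(z)\in G\})=\|p\in\dot G'\|.$$
Thus $G^*$ has a $\ran(e)$-name. By Lemma~\ref{levy}(2), there is a $\ran(e)$-name $\tau$ that is forced to equal the generic filter on $\bbB$. Every $y\in\bbB$ now satisfies $y=\|\check y\in\tau\|\in\ran(e)$.
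\end{proof}

\begin{corollary}
Suppose that for each $n<\omega$, $\kappa_n$ is almost-huge with target $\kappa_{n+1}$. Then the full-support iteration $\col(\omega,{<}\kappa_0)*\dot\col(\kappa_0,{<}\kappa_1)*\cdots$ forces that each $\omega_{n+1}$ carries a normal ideal with quotient $\B(\col(\omega_n,{<}\omega_{n+2}))$.
\end{corollary}

\begin{proof}
The first $n$ steps have size $<\kappa_n$, so they preserve the hypothesis on $\kappa_n$. Theorem~\ref{main} applies to the next two steps. The remaining forcing is $\kappa_{n+1}$-closed, so it changes neither the ideal nor the two algebras.
\end{proof}

\section{Chang's conjecture}\label{cc}

Write $\mathrm{CC}(\mu)$ for $(\mu^{++},\mu^+)\twoheadrightarrow(\mu^+,\mu)$. It says that every structure on $\mu^{++}$ in a countable language has an elementary substructure of size $\mu^+$ meeting $\mu^+$ in a set of size $\mu$. Shelah showed that $\col(\omega_1,{<}\lambda)$ forces $\mathrm{CC}(\omega)$ when $\lambda$ is measurable \cite[Chapter XII]{shelah}. For uncountable $\mu$, there is an obstacle in the following standard fact; compare \cite{fm}.

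\begin{lemma}\label{chang}
Suppose $\kappa=\mu^+$, $\lambda=\mu^{++}$, and $\mathrm{CC}(\mu)$ holds. For large regular $\chi$, there is $X\prec H_\chi$ containing any given parameter, such that $\alpha=X\cap\kappa$ is an ordinal in $(\mu,\kappa)$ and $\ot(X\cap\lambda)=\kappa$. If $\beta<\sup(X\cap\lambda)$ is a limit point of such an $X$ and $\cf(\beta)\neq\cf(\alpha)$, then $\beta\in X$.
\end{lemma}

\begin{proof}
Using Skolem functions, take $X_0\prec H_\chi$ containing $\mu$ and the parameter, with $|X_0\cap\lambda|=\kappa$ and $|X_0\cap\kappa|=\mu$. Let $X=\{f(\xi):f\in X_0,\ \xi<\mu\}$. Then $X\prec H_\chi$ and $\sup(X\cap\kappa)=\sup(X_0\cap\kappa)<\kappa$. For nonzero $\gamma\in X\cap\lambda$, the set $X\cap\gamma$ is a surjective image of $\alpha$, so $\ot(X\cap\lambda)=\kappa$.

If a limit point $\beta$ is not in $X$, then $\min(X\cap\lambda\setminus\beta)$ has cofinality $\kappa$, because $\mu\subseteq X$. An increasing cofinal map in $X$ from $\kappa$ to this ordinal sends $\alpha$ cofinally into $\beta$, so $\cf(\beta)=\cf(\alpha)$.
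\end{proof}

The next theorem, which may be folklore, shows that no large cardinal hypothesis makes two Levy collapses force $\mathrm{CC}(\mu)$ when $\mu>\omega$.

\begin{theorem}\label{levycc}
If $\mu$ is uncountable, $\kappa=\mu^+$, and $\lambda>\kappa$ is inaccessible, then $\col(\kappa,{<}\lambda)$ forces that $\mathrm{CC}(\mu)$ fails.
\end{theorem}

\begin{proof}
Suppose $p_0$ forces that $\dot X$ is as in Lemma~\ref{chang} and contains the generic function $H$. We may assume $p_0$ decides $\alpha$ and $\delta=\sup(\dot X\cap\lambda)$. Then $\cf(\delta)\geq\kappa$. Choose $\rho\in\{\omega,\omega_1\}$ different from $\cf(\alpha)$, and note that $\rho<\kappa$. Build a descending sequence $\la p_i:i<\rho\ra$ and an increasing sequence $\la\beta_i:i<\rho\ra$ in $(\kappa,\delta)$, such that $\supp(p_i)\cap\delta\subseteq\beta_i$ and $p_{i+1}\Vdash\beta_i\in\dot X$. Let $p=\bigcup_ip_i$ and $\beta=\sup_i\beta_i$. Then $p\Vdash\beta\in\dot X$, and $\beta\notin\supp(p)$. So some extension of $p$ forces $H(\beta,0)=\alpha$, and hence $\alpha\in\dot X$, a contradiction.
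\end{proof}

For the Silver collapse, we first prepare the ground model. The idea, which goes back to Solovay, is to use stationary sets to force objects into any $\omega$-closed substructure. Fix an uncountable regular $\mu$ and let $\theta=\mu^+$. Call a function $F$ on an ordinal \emph{good} if $F(\beta)\in[\beta]^{\leq\theta}$ for all $\beta$, and for every $\delta\leq\dom(F)$ of cofinality $>\theta$, there is a cofinal $Y\subseteq\delta$ such that for all $z\in[Y]^{\leq\theta}$,
$$\{\beta<\delta:\cf(\beta)=\omega\text{ and }F(\beta)=z\}\text{ is stationary in }\delta.$$

\begin{lemma}\label{good}
Assume GCH, and suppose $\kappa>\mu$ is huge with target $\lambda$. There is a cofinality-preserving forcing extension in which these assumptions still hold and there is a good function on $\lambda$.
\end{lemma}

\begin{proof}
For regular $\gamma>\theta$, let $\bbF_\gamma$ be the poset of good functions of length $<\gamma$ under end-extension. It is $\theta^+$-closed. We iterate these posets with Easton support over the regular $\gamma\in(\theta,\lambda^+]$.

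Good functions can be combined in two ways. First, a good function followed by a shifted copy of another is good. Second, suppose $e$ is good of limit length $\rho$, and two players extend good functions for $\rho$ rounds, with II moving first at limits. Let $\eta_i$ be the length of the union of the moves before round $i$. Player II always plays a proper extension, and at a limit round $i$ she gives $\eta_i$ the value $\{\eta_k:k\in e(i)\}$. The map $i\mapsto\eta_i$ is increasing and continuous, so it carries witnesses for $e$ to witnesses for the unions. Hence the union is good at every limit $i\leq\rho$.

We check inductively that at stage $\gamma$ there are good functions of all lengths $\eta<\gamma$. The cases where $\eta$ is a successor or $\eta\leq\theta$ are trivial. For regular $\eta>\theta$, use the generic function $F_\eta$. For singular $\eta$, play the game for $\cf(\eta)$ rounds, with I making the lengths cofinal in $\eta$. It follows that $\bbF_\gamma$ is $(\rho+1)$-strategically closed for all $\rho<\gamma$, and that $F_\gamma$ has length $\gamma$. It is good at $\gamma$ with $Y=\gamma$: given $z$ and a name for a club, an $\omega$-sequence of conditions yields one whose length $\beta>\sup z$ has cofinality $\omega$ and is forced into the club, and we can give $\beta$ the value $z$. By the usual analysis of reverse Easton iterations \cite{cummings}, cofinalities and GCH are preserved, and the later stages add no subsets of $\gamma$. So $F_\gamma$ stays good.

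Let $j:V\to M$ be an ultrapower by a hugeness measure. Its index set has size $\lambda$, so $|j(\lambda^+)|=\lambda^+$. The image of the iteration agrees with the iteration through stage $\lambda^+$. Suppose $\gamma\in[\kappa,\lambda]$ is regular and $j$ has been lifted through the stages below $\gamma$. Then $m_\gamma=\bigcup_{\beta<\gamma}j(F_\gamma\rest\beta)$ is a condition at stage $j(\gamma)$. It is good below $\sup j[\gamma]$ by elementarity. At $\sup j[\gamma]$, the set $Y=j[\gamma]$ is a witness, since $j(z)=j[z]$ for $|z|\leq\theta$ and $j$ is continuous at points of cofinality $\omega$.

Choose the generic $G$ so that $F_\lambda\supseteq m_\kappa$ and $F_{\lambda^+}\supseteq m_{\kappa^+}$. Names for the other $m_\gamma$ form a condition, with support of size $\lambda$, in the part of the image iteration on $(\lambda^+,j(\lambda)]$. In $M[G]$, this part is $(\lambda^++1)$-strategically closed and has $j(\lambda^+)$ dense sets. Since $M[G]$ is closed under $\lambda$-sequences, we can build in $V[G]$ an $M[G]$-generic filter containing this condition. This lifts $j$ through stage $\lambda$. Finally, $\bbF_{\lambda^+}$ adds no $\lambda$-sequences, so the pointwise image of its generic filter generates a generic for stage $j(\lambda^+)$. Thus $j$ lifts within $V[G]$, and $\kappa$ remains huge with target $\lambda$.
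\end{proof}

\begin{theorem}\label{silvercc}
Suppose $\mu$ is regular and uncountable, $\kappa<\lambda$ are Mahlo cardinals above $\mu$, and there is a good function $F$ on $\lambda$. Let $\bbP$ be the Levy or Silver collapse, and let $\bbQ$ be any of the four standard collapses. Then $\bbP(\mu,\kappa)*\dot\bbQ(\kappa,\lambda)$ forces that $\mathrm{CC}(\mu)$ fails.
\end{theorem}

\begin{proof}
By Theorem~\ref{levycc}, we may assume $\bbQ$ is not the Levy collapse. Its set of columns $\Delta$ is in $V$. We continue to write $\theta$ for $(\mu^+)^V$. Suppose $\mathrm{CC}(\mu)$ holds in $V[G][H]$. Take $X$ and $\alpha$ as in Lemma~\ref{chang} with $F,G,H,V_\kappa,\Delta\in X$, and let $\delta=\sup(X\cap\lambda)$.

We have $\cf(\alpha)>\omega$. To see this, take in $X$ a $\lambda$-sequence of functions from $\kappa$ to $\kappa$ that is increasing modulo bounded sets. Those indexed in $X$ give $\kappa$ many eventually different functions from $\alpha$ to $\alpha$. Since $|\alpha|^\omega=\mu$, this is impossible if $\cf(\alpha)=\omega$.

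So $X\cap\lambda$ is $\omega$-closed. Let $Y\in V$ witness that $F$ is good at $\delta$; we may assume $\min Y>\kappa$. Our forcing is countably closed, so it preserves stationary sets of points of cofinality $\omega$. Hence $[Y]^{\leq\theta}\cap V\subseteq X$. Replacing each $\beta\in Y$ by $\min(\Delta\setminus\beta)$ preserves this property, so we may assume $Y\subseteq\Delta$. Now $\ot(Y)=\kappa$, so $Y\times\alpha$ is the domain of a condition in $\bbQ$. Thus $H\rest(Y\times\alpha)\in V[G]$.

For $\beta\in Y$, let $R_\beta=\{\la\xi,\zeta\ra\in\alpha^2:H(\beta,\xi)<H(\beta,\zeta)\}$. Since $H(\beta,\cdot)$ maps $\alpha$ onto $X\cap\beta$, the relation $R_\beta$ determines $\ot(X\cap\beta)$. So these are $\kappa$ distinct subsets of $\alpha^2$, and their sequence is not in $V[G\rest\gamma]$ for any $\gamma<\kappa$. By the $\kappa$-c.c., there is $\eta<\alpha$ such that
$$f=\la R_\beta\cap\eta^2:\beta\in Y\ra$$
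is also not in any such $V[G\rest\gamma]$. On the other hand, if $z\in[Y]^{\leq\theta}\cap V$, then $f\rest z$ is definable from $H,z,\eta$, so it is in $X$. Its copy indexed by $\ot(z)$ lies in $V_\kappa[G\rest\gamma]$ for some $\gamma<\kappa$, and by elementarity we can take $\gamma<\alpha$. So $f\rest z\in V[G\rest\alpha]$.

Let $p\in G$ force these two properties of $\dot f$, and work in $V$. For each large enough inaccessible $\gamma\in(\alpha,\kappa)$, there are $p^0_\gamma,p^1_\gamma\leq p$ that agree below $\gamma$ and decide some statement $u_\gamma\in\dot f(\beta_\gamma)$ in opposite ways. Otherwise $f$ could be computed from $G\rest\gamma$. By Fodor's lemma, we can choose $\theta$ such $\gamma$ so that the common part below $\gamma$ is always the same $r\leq p$, and the sets $(\supp(p^0_\gamma)\cup\supp(p^1_\gamma))\setminus\gamma$ are pairwise disjoint. Let $z$ be the set of the corresponding $\beta_\gamma$. Take $q\leq r$ and a $\bbP\rest\alpha$-name $\tau$ with $q\Vdash\dot f\rest z=\tau$. As $|q|\leq\mu<\theta$, for some chosen $\gamma$ the support of $q$ misses the corresponding set. Extend $q$ below $\alpha$ to decide whether $u_\gamma\in\tau(\beta_\gamma)$. The result is compatible with both $p^0_\gamma$ and $p^1_\gamma$, a contradiction.
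\end{proof}

Lemma~\ref{good} and Theorem~\ref{silvercc} give the claim about two Silver collapses made in the introduction. We do not know whether the good function can be omitted from Theorem~\ref{silvercc}. We have also not addressed Chang's conjecture for the four remaining mixed iterations, where the first step is the Laver or Easton collapse.

\end{document}
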